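# Tensor t-structures and Artin vanishing for integral Artin motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the tensor t-structures on constructible Artin étale motives over an excellent scheme of any dimension, with coefficients in a localization of $\mathbb Z$. They correspond to perversity functions which increase by at most $3$ along specializations. For the $\ell$-adic realizations to be t-exact, the optimal bound is $2$. We also prove the Artin vanishing theorem for smooth Artin motives over every excellent base. For arbitrary constructible Artin motives, it holds exactly in dimension at most $3$, and we bound its failure in higher dimension. This bound is sharp with rational coefficients.

## Introduction

The motivic t-structure is conjectural, but one can look for it on small subcategories of étale motives. Let $S$ be an excellent scheme and $R$ a localization of $\mathbb Z$. We study the category $\mathcal A(S,R)=\mathcal{DM}^A_{\text{ét},c}(S,R)$ of *constructible Artin motives*, the thick subcategory generated by the motives of finite $S$-schemes. Its ordinary t-structure was built in [Ru22].

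Given a dimension function $\delta$, Ruimy defines in [Ru25] the *perverse homotopy t-structure* $t_{hp}$ on all Artin motives. It is generated by the objects $f_!\mathbb 1_X[\delta(X)]$ with $f\colon X\to S$ quasi-finite. His main result is the following.

**Theorem** ([Ru25, 3.3.6, 3.3.11, 3.4.3]). *If $\dim S\le 2$, then $t_{hp}$ restricts to $\mathcal A(S,R)$ and the $\ell$-adic realizations are t-exact. If moreover $f\colon X\to S$ is affine and quasi-finite with $X$ nil-regular, then $f_!$ is t-exact on constructible smooth Artin motives.*

He shows that $t_{hp}$ does not restrict to $\mathcal A(\mathbb A^4_k,\mathbb Z)$ and leaves dimension $3$ open. The last assertion, Artin vanishing, is also known for schemes of finite type over $\mathbb F_p$ [Ru25, 3.3.3] and in characteristic zero [RT].

### Summary of the paper

- We find all tensor t-structures on $\mathcal A(S,R)$, bounded or not, in every dimension (Theorem 2).
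- We find the perversities for which the realizations are t-exact (Theorem 3).
- We determine the range of validity of Artin vanishing (Theorem 4).

### The classification

Call a t-structure on $\mathcal A(S,R)$ a *tensor t-structure* if $f_!f^*=f_!\mathbb 1_X\otimes-$ is right t-exact for all quasi-finite $f\colon X\to S$. This holds whenever non-positivity is defined by bounding the degrees of the stalks of the realizations.

Write $x\leadsto y$ if $y$ lies in the closure $Z_x$ of $x$, and let $c(x,y)$ be its codimension there. Let $S_R$ be the set of pairs $(x,q)$ with $x\in S$, where $q$ is either $0$ or a prime $\ell\notin R^\times$ which is invertible in $k(x)$.

**Definition 1.** A *perversity* is a function $p\colon S_R\to\mathbb Z\cup\{\pm\infty\}$ such that, whenever the terms are defined:

- **(P1)** $p(x,0)\le p(x,\ell)\le p(x,0)+1$.
- **(P2)** If $m\le p(x,q)$ is an integer, then $m\le p(y,q)$ for general $y\in Z_x$.
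- **(P3)** For each $(x,\ell)$, we have $p(y,\ell)\le p(x,\ell)+2c(x,y)$ for general $y\in Z_x$.
- **(P4)** $p(y,\ell)\le p(x,0)+3$ for *every* specialization $x\leadsto y$.

Condition (P1) describes the t-structures on perfect complexes of abelian groups. Conditions (P2) and (P3) are of the kind used by Gabber for étale sheaves [Ga04]. Only (P4) is specific to Artin motives, and it does not involve the codimension.

**Theorem 2** (2.1.1). *Tensor t-structures on $\mathcal A(S,R)$ are in bijection with perversities.*

The case $p=-\delta$ shows that $t_{hp}$ restricts to $\mathcal A(S,\mathbb Z)$ if and only if $\dim S\le3$. In higher dimension this cannot be repaired: no tensor t-structure lifts the rational one (2.2.1).

The tensor hypothesis is needed in Theorem 2, since over a field and for $R=\mathbb Q$ each irreducible Galois representation can be shifted separately. We exclude non-tensor lifts only under an assumption on a residue field (2.2.2).

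### The realization functors

Let $p\colon S\to\mathbb Z$ be a function such that, for every $x$, we have $p(y)\ge p(x)$ for general $y\in Z_x$. Call a t-structure on $\mathcal A(S,R)$ *$p$-motivic* if, for every prime $\ell$ and every $x\in S[1/\ell]$, the realization
$$\bar\rho_\ell\colon\mathcal A(S,R)\to\mathcal D^b_c(S[1/\ell],R\otimes\mathbb Z_\ell)$$
satisfies $i_x^*\bar\rho_\ell M\le p(x)$ for $M\le0$ and $i_x^!\bar\rho_\ell M\ge p(x)$ for $M\ge 0$.

**Theorem 3** (2.3.1). *A $p$-motivic t-structure exists if and only if $p(y)\le p(x)+2$ for every specialization $x\leadsto y$.*

For $p=-\delta$ this recovers Ruimy's perverse motivic t-structure in dimension at most $2$, and shows that it exists on no scheme of higher dimension.

### Artin vanishing

**Theorem 4** (3.1.1, 3.2.1). *Let $S$ have dimension $d$ and a dimension function. Let $f\colon X\to S$ be affine and quasi-finite.*

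1. *If $X$ is nil-regular, $f_!$ is $t_{hp}$-exact on constructible smooth Artin motives.*
2. *If $N\in\mathcal A(X,R)$ and $N\ge_{hp}0$, then $f_!N\ge_{hp}\min(0,3-d)$. So $f_!$ is $t_{hp}$-exact on $\mathcal A(X,R)$ if $d\le3$.*
3. *For every $S$ with $d\ge4$ and every $R$, some such $f_!$ is not $t_{hp}$-exact on $\mathcal A(X,R)$. For $R=\mathbb Q$ the bound $3-d$ is attained.*

Assertion (1) has a version for all affine morphisms of finite type. The example behind (3) is a family of cones over $C_t\times\mathbb P^1$, where the elliptic curve $C_t$ degenerates to a nodal cubic. Rational Artin motives do not detect $H^1(C_t)$, but they detect the weight zero part of its limit.

### Method and earlier work

The costalks of an integral Artin motive need not be finitely generated. We show that they are so modulo torsion (1.2.1), and that infinite torsion only appears three degrees above the costalks at generizations (1.4.1). This replaces the resolution of surface singularities used in [Ru25].

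Several ideas are borrowed. The Frobenius argument in 1.2.1 is classical; see [Ka]. The link between Artin truncation and weight zero comes from [AZ] and [NV], and is used over finite fields in [Ru24]. The construction of truncations is a form of Vaish's punctual gluing [Va]. The singularities of §1.5 adapt the cones of [Ru25, 3.3.13] to arbitrary local rings. Theorem 2 is modelled on the classifications for coherent sheaves in [AJS], [CLMP] and [Sa].

## Notations and conventions

**Schemes.** Schemes are excellent, noetherian and finite-dimensional. Quasi-finite morphisms are separated and of finite type. A property holds for *general* $y\in Z_x$ if it holds on a non-empty open subset of the reduced scheme $Z_x$. We set $R_x=R[1/e]$, where $e$ is the characteristic exponent of $k(x)$. A dimension function satisfies $\delta(x)-\delta(y)=c(x,y)$, and schemes of finite type over $S$ carry the induced one.

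**Motives.** For $f\colon Y\to S$ we put $h(Y)=f_*\mathbb 1_Y$. The category $\mathcal C(S,R)$ of constructible *cohomological* motives is the thick subcategory generated by the $h(Y)$ with $Y$ proper. Constructible *smooth Artin* motives are generated by the $h(Y)$ with $Y$ finite étale. The functor $\omega^0$ is the right adjoint to the inclusion of Artin motives into cohomological motives, with no constructibility imposed. We write $M_{\mathbb Q}$ for the rationalization of $M$ and $M/n$ for the cone of $n\cdot\mathrm{id}_M$.

**t-structures.** We index them cohomologically, as in [BBD]. For a complex, $C\ge n$ means that $H^k(C)=0$ for $k<n$.

## 1. Costalks of Artin motives

### 1.1. Recollections

We use the following facts.

**(M1)** ([CD, §§5.4, 5.5, 6.3, 7.2, A.3].) If $M$ is constructible, $\operatorname{Hom}(M,N)\otimes\mathbb Q=\operatorname{Hom}(M_{\mathbb Q},N_{\mathbb Q})$. For $\ell\notin R^\times$, rigidity identifies $M/\ell^m$ with a bounded constructible étale complex on $S[1/\ell]$, and $\bar\rho_\ell M$ is the system of these complexes. Realization and localization of coefficients commute with the six functors on constructible motives.

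**(M2)** ([CD, §§5.6, 6.3].) Absolute purity holds, and finite radicial surjections induce equivalences. Constructible motives satisfy continuity for limits of schemes with affine transition maps. In particular, objects of $\mathcal A$ or $\mathcal C$ and their morphisms spread from $k(x)$ to an open subset of $Z_x$. On constructible motives, $f_*$ and $i^!$ commute with localization of the base.

**(M3)** ([Ru25, 1.1.3, 1.1.11, Appendix].) The categories $\mathcal A$ are stable under pullbacks and under $f_!$ for $f$ quasi-finite. The categories $\mathcal C$ are stable under pullbacks, under $f_!$ and $f_*$ for $f$ separated of finite type, and under $i^!$ for immersions $i$. The functor $\omega^0$ sends $\mathcal C(S,\mathbb Q)$ to $\mathcal A(S,\mathbb Q)$.

**(M4)** ([Ru25, 3.2.5, 3.2.6].) Over a field $k$ of characteristic exponent $e$, Artin motives are complexes of discrete $R[1/e][G_k]$-modules. The constructible ones are the bounded complexes with finitely generated cohomology. For $Y$ regular of finite type over $k$, we have $\operatorname{Hom}(\mathbb 1,h(Y)[n])=H^n_{\text{ét}}(Y,R[1/e])$, and $\omega^0(h(Y)(-c))_{\mathbb Q}=0$ for $c>0$.

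**(M5)** ([dJ]; see [PL, §1].) The thick category $\mathcal C(k,\mathbb Q)$ is generated by the $h(Y)$ with $Y$ smooth and projective over a finite purely inseparable extension of $k$.

**Lemma 1.1.1.**

1. *Let $K$ be a constructible motive and $\mathcal G$ a class of constructible motives. Suppose that $K_{\mathbb Q}$ is obtained by extensions and retracts from the $G_{\mathbb Q}$, $G\in\mathcal G$. Then for some $m\ge1$, the map $m\cdot\mathrm{id}_K$ factors through an iterated extension of objects of $\mathcal G$.*
2. *Every object of $\mathcal A(S,\mathbb Q)$ is the rationalization of an object of $\mathcal A(S,R)$, called a model.*

*Proof.* An extension of rationalizations is the rationalization of an extension, because a non-zero multiple of its class is integral. An extension of retracts is a retract of an extension. Clearing denominators gives (1).

Assertion (2) holds over a field, since Artin representations have stable lattices. It follows in general by continuity, the localization triangle and noetherian induction. ∎

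### 1.2. Artin truncation over a field

For $K\in\mathcal C(k,R)$, put $\Gamma(K)=\operatorname{map}(\mathbb 1,K_{\bar k})$. By continuity, this is the complex of $R[1/e]$-modules underlying $\omega^0K$. By rigidity, $\Gamma(K)/\ell^m$ is the geometric stalk of $K/\ell^m$.

**Proposition 1.2.1.** *The complex $\Gamma(K)$ is bounded, and each $H^n\Gamma(K)$ is finitely generated modulo torsion.*

*Proof.* We may assume that $k=\bar k$ and $e\in R^\times$. By (M4) and (M5), $\Gamma(K)\otimes\mathbb Q$ has finite-dimensional total cohomology. The complexes $\Gamma(K)/\ell$ lie in a range of degrees independent of $\ell$, as one sees for $K=h(Y)$ with $Y$ proper. Hence $\Gamma(K)$ is bounded.

**Step 1.** By 1.1.1 and (M5), we may assume that $K$ is an iterated extension of shifts of motives $h(Y)$, with $Y$ smooth, projective and connected. The groups $H^n\Gamma(h(Y))$ are $R$ for $n=0$, $H^{n-1}_{\text{ét}}(Y,\mathbb Q/R)$ for $n\ge2$, and zero otherwise.

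By continuity, the varieties and the extensions are defined over a finitely generated field $k_0$. The groups above are invariant under extensions of algebraically closed fields, so we may assume that $k=\bar k_0$. Then $G=\operatorname{Aut}(k/k_0)$ acts on $H^n\Gamma(K)$ with open stabilizers. After a finite extension of $k_0$, it acts trivially on $H^n\Gamma(K)\otimes\mathbb Q$.

**Step 2.** Call an $R[G]$-module $H$ *small* if $aH$ is a finitely generated $R$-module for some $a\in\mathbb Z[G]$ of non-zero augmentation. Small modules are stable under subquotients. They are stable under extensions, by multiplying the two elements $a$. We claim that $H^i_{\text{ét}}(Y,\mathbb Q/R)$ is small for $i>0$.

Spread $Y$ to a smooth projective scheme over a normal model of $k_0$ of finite type over $\mathbb Z$. Choose a closed point, of residue characteristic $r$, and a geometric Frobenius element $\sigma\in G$ at this point. By smooth and proper base change and [De], the characteristic polynomial $P$ of $\sigma$ on $H^i(Y,\mathbb Q_\ell)$ is integral and independent of $\ell\ne r$, and $P(1)\neq0$. By [Ga83], $H^{i+1}(Y,\mathbb Z_\ell)$ is torsion-free for almost all $\ell$. So a single integer $m\geq 1$ kills its torsion for all $\ell\ne r$.

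Thus $mP(\sigma)$ kills $H^i(Y,\mathbb Q_\ell/\mathbb Z_\ell)$ for all $\ell\ne r$. This proves the claim in positive characteristic. In characteristic zero, multiply the elements obtained from two points with different $r$.

It follows that $H^n\Gamma(K)$ is small. On its quotient by torsion, $a$ acts as a non-zero integer. That quotient is therefore finitely generated. ∎

Let $\ell\ne e$ be prime. For $K\in\mathcal C(k,\mathbb Q)$, write $H^n_\ell(K)$ for the cohomology of the geometric stalk of its $\mathbb Q_\ell$-realization. Write $T_\ell$ for the Tate module and $V_\ell=T_\ell\otimes\mathbb Q$.

**Corollary 1.2.2.** *Let $K\in\mathcal C(k,\mathbb Q)$.*

1. *The map $H^n\Gamma(K)\otimes\mathbb Q_\ell\to H^n_\ell(K)$ is injective. Its cokernel $\Delta^n_\ell(K)$ is a cohomological functor of $K$.*
2. *If $K=K'_{\mathbb Q}$ with $K'\in\mathcal C(k,R)$ and $\ell\notin R^\times$, then $\Delta^n_\ell(K)=V_\ell H^{n+1}\Gamma(K')$.*
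3. *A morphism which is injective on $H^n_\ell$ is injective on $H^n\Gamma$ and on $\Delta^n_\ell$.*

*Proof.* In the situation of (2), put $C=\Gamma(K')$. The groups $H^n(C/\ell^m)$ are finite, so there is an exact sequence
$$0\to\varprojlim_m H^n(C)/\ell^m\to H^n(\bar\rho_\ell K')\to T_\ell H^{n+1}(C)\to0.\tag{$*$}$$
By 1.2.1, $H^n(C)$ is the sum of a finite free module and a torsion module. The latter has finite $\ell$-torsion, so its $\ell$-adic completion is finite. Inverting $\ell$ in $(*)$ gives (2) and the injectivity for $K'_{\mathbb Q}$.

Any $K$ is a retract of such an object with $R=\mathbb Z$. A quotient of long exact sequences is exact, so (1) follows.

In (3), the assertion on $H^n\Gamma$ is clear. The map from the fibre to the source is zero on $H^n_\ell$, hence on $\Delta^n_\ell$. We conclude by exactness of $\Delta^*_\ell$. ∎

### 1.3. Pointwise invariants

Let $x\in S$ and let $i_x$ be its inclusion. For $M\in\mathcal A(S,R)$ and $N\in\mathcal C(S,R)$, define the *stalk* and the *costalk*
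$$M_x=\Gamma(i_x^*M),\qquad N^!_x=\Gamma(i_x^!N).$$
These are bounded complexes of $R_x$-modules with Galois action, and $M_x$ is perfect. If $M$ is supported on $Z_x$, then $M_x=M_x^!$.

Let $\sup$ and $\inf$ denote the extreme degrees of non-zero cohomology, with $\sup0=-\infty$ and $\inf 0=+\infty$.

**Definition 1.3.1.** The functions $\operatorname{top}(M)$ and $\operatorname{dep}(N)$ on $S_R$ are given by
$$\operatorname{top}_{x,0}M=\sup(M_x\otimes\mathbb Q),\qquad\operatorname{top}_{x,\ell}M=\sup(M_x/\ell),$$
$$\operatorname{dep}_{x,0}N=\inf(N^!_x\otimes\mathbb Q),\qquad\operatorname{dep}_{x,\ell}N=\inf(N^!_x/\ell)+1.$$

A complex $C$ of $R_x$-modules is $\ge n$ if and only if $C\otimes\mathbb Q\ge n$ and $C/\ell\ge n-1$ for all $\ell$. Hence $N_x^!\ge n$ if and only if $\operatorname{dep}_{x,q}N\ge n$ for all $q$. Applying the same criterion to $M_x^\vee\otimes N_x^!$ gives
$$\operatorname{RHom}_{R_x}(M_x,N^!_x)\ge1\iff\operatorname{dep}_{x,q}N\ge\operatorname{top}_{x,q}M+1\ \text{ for all }q.\tag{$**$}$$

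Since $M_x$ is perfect, $M_x\le n$ if and only if $\operatorname{top}_{x,q}M\le n$ for all $q$. The pointwise description of [Ru25, 1.3.5, 1.2.10] therefore reads, for constructible $M$:
$$M\le_{hp}0\iff\operatorname{top}(M)\le-\delta,\qquad M\ge_{hp}0\iff\operatorname{dep}(M)\ge-\delta.$$

**Lemma 1.3.2.** *If $\operatorname{dep}(N)\ge\operatorname{top}(M)+1$, then $\operatorname{Hom}(M,N)=0$.*

*Proof.* By $(**)$ and left exactness of Galois invariants, $\operatorname{Hom}(i_x^*M,i_x^!N)=0$ for every $x$. We show by noetherian induction that $\operatorname{Hom}(i^*M,i^!N)=0$ for each closed immersion $i\colon F\to S$. An element of this group vanishes at a generic point of $F$, hence on a non-empty open subset $V$. It therefore comes from the same group for $F\setminus V$, which is zero. ∎

**Lemma 1.3.3.** *Fix $x$, $M$ and $N$. For general $y\in Z_x$ with $y\neq x$, the following hold as complexes of modules.*

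1. *$M_y\simeq M_x\otimes R_y$.*
2. *$N_y^!\otimes\mathbb Q=0$, and $N_y^!/\ell\simeq(N_x^!/\ell)[-2c(x,y)]$ for all primes $\ell\notin R_y^\times$ simultaneously.*

*Proof.* Over $\overline{k(x)}$, the motive $M$ is the constant motive attached to $M_x$. By continuity this remains true on a finite cover of an open subset of $Z_x$, which gives (1).

Let $K=i_{Z_x}^!N$. By (M5), 1.1.1 and continuity, there is a regular open subset $V\subset Z_x$ on which some $m\cdot\mathrm{id}_K$ factors through an iterated extension of shifts of motives $h(Y)$. Here $Y\to V'$ is smooth and projective, and $V'\to V$ is a finite radicial surjection with $V'$ regular.

Let $y'\in V'$ be the point over $y$ and put $c=c(x,y)$. By purity, $i_y^!h(Y)=h(Y_{y'})(-c)[-2c]$. So $N_y^!\otimes\mathbb Q=0$ by (M4).

For $\ell\nmid m$, the complex $K/\ell$ has locally constant cohomology on $V[1/\ell]$. After shrinking $V$, so does $K/\ell$ for the finitely many $\ell\mid m$. Purity gives the last assertion. ∎

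### 1.4. Finiteness of costalks

**Proposition 1.4.1.** *Let $M\in\mathcal A(S,R)$, $y\in S$ and $a\in\mathbb Z$. Assume that $M_w^!\otimes\mathbb Q\ge a$ for every $w\leadsto y$ with $w\ne y$. Then $H^k(M_y^!)$ is finitely generated for $k\le a+2$.*

*Proof.* We may assume that $a=0$ and that $S$ is local with closed point $y$. Fix a prime $\ell$ invertible on $S$.

**Step 1.** We show that $M_w\otimes\mathbb Q\ge0$ for $w\ne y$, by induction on $\dim\mathcal O_{S,w}$. Let $j_w$ be the inclusion of the punctured spectrum into $\operatorname{Spec}\mathcal O_{S,w}$, and put $K=i_w^*j_{w*}j_w^*M_{\mathbb Q}$. There is an exact triangle
$$M_w^!\otimes\mathbb Q\to M_w\otimes\mathbb Q\to\Gamma(K).$$
By induction, the realization of $j_w^*M_{\mathbb Q}$ lies in ordinary degrees $\ge0$. Hence $H^n_\ell(K)=0$ for $n<0$. By 1.2.2, $\Gamma(K)\ge0$, and the claim follows.

**Step 2.** The cone of $(j_{y!}j_y^*M)_y^!\to M^!_y$ is the perfect complex $M_y$. We may thus replace $M$ by $j_{y!}j_y^*M$, so that all stalks of $M_{\mathbb Q}$ are $\ge0$.

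By 1.4.3 below and 1.1.1, some $m\cdot\mathrm{id}_M$ factors through an iterated extension $M'$ of motives $h(X)[-n]$, with $n\ge0$ and $X$ normal, integral and finite over $S$. By 1.4.2 below, $H^k((M')^!_y)$ is finitely generated for $k\le2$. The kernel of $H^k(M^!_y)\to H^k((M')^!_y)$ is killed by $m$. It is finite, because $M^!_y/m$ has finite cohomology. ∎

**Lemma 1.4.2.** *Let $X$ be normal, integral and finite over $S$, with generic point over $x$. Then $h(X)^!_x$ is finite free in degree $0$. For $y\ne x$, we have $h(X)_y^!\ge2$, and its $H^2$ is finitely generated.*

*Proof.* The first assertion is clear. For the second, we may take $R=\mathbb Z$. Put $C=h(X)^!_y$. The punctured strict localizations of $X$ at the points over $y$ are non-empty and connected. So $C/\ell\ge2$ for all $\ell\notin R_y^\times$.

Therefore $H^k(C)$ is torsion-free for $k\le2$, hence finitely generated by 1.2.1. For $k\le1$ it is also $\ell$-divisible, hence zero. ∎

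**Lemma 1.4.3.** *An object $M\in\mathcal A(S,\mathbb Q)$ whose stalks are all $\ge0$ is obtained by extensions and retracts from motives $h(X)[-n]$, with $n\ge0$ and $X$ normal, integral and finite over $S$.*

*Proof.* We use noetherian induction on a closed set $F$ supporting $M$. Let $x$ be a generic point of $F$. By Maschke's theorem, $i_x^*M$ is a retract of a finite sum of motives $h(\operatorname{Spec}L)[-n]$, with $n\ge0$ and $L/k(x)$ finite. Let $P$ be the corresponding sum of the $h(X)[-n]$, where $X$ is the normalization of $Z_x$ in $L$.

By continuity, $M|_V$ is a retract of $P|_V$ for an open neighbourhood $V$ of $x$ in $F$. Let $g$ and $i$ be the inclusions of $V$ and $F\setminus V$ into $S$. The induction hypothesis applies to $i_*i^*P[-1]$ and to $i_*i^*M$. We conclude with the triangles
$$i_*i^*P[-1]\to g_!g^*P\to P,\qquad g_!g^*M\to M\to i_*i^*M.\qquad∎$$

**Corollary 1.4.4.** *Let $M\in\mathcal A(S,\mathbb Q)$ satisfy the hypothesis of 1.4.1, and let $\ell$ be invertible in $k(y)$. Then $\Delta^k_\ell(i_y^!M)=0$ for $k\le a+1$.*

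*Proof.* Apply 1.4.1 and 1.2.2(2) to a model with coefficients in $\mathbb Z$. ∎

### 1.5. Optimality of the bound

Let $L$ be a finite extension of $k(x)$, let $X$ be the normalization of $Z_x$ in $L$, and let $X_{\rm reg}$ be its regular locus. Following [AZ], put
$$\mathbb E_L=\omega^0h(X_{\rm reg})\in\mathcal A(S,\mathbb Q).$$
Applying $\omega^0$ does not change costalks. This follows from adjunction and continuity, since $g_!$ preserves Artin motives for every immersion $g$. Purity and (M4) then give
$$(\mathbb E_L)^!_w=0\ \text{ for }w\ne x,\qquad(\mathbb E_L)_x^!=h(X)_x^!\ \text{ in degree }0.$$

**Proposition 1.5.1.** *Let $x\leadsto y$ with $y\ne x$, and let $\ell$ be invertible in $k(y)$. Then $\Delta^2_\ell(i_y^!\mathbb E_L)\ne0$ for some finite extension $L/k(x)$.*

*Proof.* If $c(x,y)=1$, take $L=k(x)$. Then $X$ is regular above $y$, and purity gives $\Delta^2_\ell(i_y^!h(X))\neq0$. We conclude by 1.5.2 below.

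If $c(x,y)\ge2$, apply 1.5.3 below. Use the curve $v^2=u^3-u$ if $2$ is invertible in $k(y)$, and $v^2+v=u^3$ otherwise. ∎

**Lemma 1.5.2.** *For every $y\in S[1/\ell]$, the natural map $h(X)\to\mathbb E_L$ is injective on $\Delta^2_\ell(i_y^!-)$.*

*Proof.* By 1.4.2, all costalks of its cone $Q$ are $\ge1$. So $\Delta^1_\ell(i_y^!Q)=0$ by 1.4.4. ∎

For a proper curve $C\to T$ with a section, write $h(C)=h(T)\oplus\bar h(C)$. For an elliptic curve over a field and rational coefficients, $\Gamma(\bar h(C))=0$, so $H^*_\ell(\bar h(C))=\Delta^*_\ell(\bar h(C))$.

**Lemma 1.5.3.** *Assume that $c=c(x,y)\ge2$ and that $\ell$ is invertible in $k(y)$. Let $C$ be an elliptic curve in Weierstrass form over $A=\mathcal O_{Z_x,y}$. There are a finite extension $L/k(x)$ and a map*
$$\bar h(C_y)[-1]\to i_y^!\mathbb E_L$$
*which is injective on $\Delta^2_\ell$, and hence on $H^2_\ell$.*

*Proof.* **Step 1.** Let $B\subset\mathbb P^{c-1}_A$ be the blow-up of an ideal generated by a system of parameters. Parameters are analytically independent, so the closed fibre of $B$ is $\mathbb P^{c-1}_{k(y)}$. The double cover $C\to\mathbb P^1$ and multiplication of binary forms give a finite surjection
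$$P=C\times_A\mathbb P^{c-2}_A\to\mathbb P^1_A\times_A\mathbb P^{c-2}_A\to\mathbb P_A^{c-1}.$$

Let $\widetilde X$ be the normalization of a component of $B\times_{\mathbb P^{c-1}}P$ dominating $B$. Let $L$ be its function field and $D$ its fibre over $y$. The scheme $\widetilde X$ is proper over $A$. It is finite over the punctured spectrum, so it coincides there with $X$.

Since $D$ surjects onto $\mathbb P^{c-1}_{k(y)}$, it surjects onto the irreducible $(c-1)$-dimensional scheme $P_y$, and so onto $C_y$.

**Step 2.** Work over $A$, and let $j$ be the inclusion of the punctured spectrum. Consider the maps
$$\bar h(C_y)\to h(D)=i_y^*h(\widetilde X)\to i_y^*j_*j^*h(X)\to i_y^!h(X)[1].$$
Each is injective on $H^1_\ell$:

- For the first, restrict to the normalization of a curve in $D_{\bar y}$ dominating $C_{\bar y}$.
- After strict henselization of $A$, the second is restriction from a normal scheme to a dense open subset.
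- The fibre of the third is $i_y^*h(X)$, which lies in degree $0$.

By 1.2.2(3), the composite is injective on $\Delta^1_\ell$. We conclude by 1.5.2. ∎

**Corollary 1.5.4.** *Let $x,y,\ell$ be as in 1.5.1 and let $m\in\mathbb Z$. Consider any t-structure on $\mathcal A(S,R)$ such that $M_x\otimes\mathbb Q\le m$ for all $M\le0$. Then some $N\ge0$ satisfies $H^{m+2}_\ell(i_y^!N_{\mathbb Q})\ne0$.*

*Proof.* Take $L$ as in 1.5.1, a model $E$ of $\mathbb E_L[-m]$, and $N=\tau_{\ge0}E$. By 1.3.2 with rational coefficients, the map $(\tau_{<0}E)_{\mathbb Q}\to E_{\mathbb Q}$ is zero. So $\mathbb E_L[-m]$ is a retract of $N_{\mathbb Q}$. ∎

## 2. Tensor t-structures

### 2.1. The classification

**Theorem 2.1.1.** *For every perversity $p$, the subcategories*
$${}^p\mathcal A^{\le0}=\{M\mid\operatorname{top}(M)\le p\},\qquad{}^p\mathcal A^{\ge0}=\{M\mid\operatorname{dep}(M)\ge p\}$$
*form a tensor t-structure $t_p$ on $\mathcal A(S,R)$. Every tensor t-structure is $t_p$ for a unique perversity $p$. It is bounded if and only if $p$ takes finite values.*

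*Proof.* Existence is 2.1.2 below, and 2.1.3 shows that there are no other tensor t-structures.

For uniqueness, let $m\le p(x,q)$ be an integer and let $g$ be the inclusion of a small open subset of $Z_x$. By (P1) and (P2), ${}^p\mathcal A^{\le0}$ contains $g_!\mathbb 1[-m]$ if $q=0$, and $g_!(\mathbb 1/q)[-m]$ otherwise. So $p$ is the supremum of $\operatorname{top}(M)$ over ${}^p\mathcal A^{\le0}$.

Suppose that $p$ is finite. It is bounded below by (P1), (P2) and noetherian induction. The values $p(y,\ell)$ are bounded above by (P4). For a given $M$, 1.3.3 and noetherian induction show that $\operatorname{top}(M)$ is bounded above, that $\operatorname{dep}(M)$ is bounded below, and that $\operatorname{dep}_{x,0}M=+\infty$ for all but finitely many $x$. So $M$ is bounded.

Conversely, the top and the depth of $h(Z_x)$ at $(x,q)$ are finite. If this motive is bounded, $p(x,q)$ is therefore finite. ∎

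**Proposition 2.1.2.** *If $p$ is a perversity, $t_p$ is a tensor t-structure.*

*Proof.* Both classes are stable under extensions and the appropriate shifts. Orthogonality is 1.3.2. The tensor property holds because $(f_!f^*M)_x$ is a finite sum of copies of $M_x$.

Say that $M$ is *positive at $x$* if $\operatorname{dep}_{x,q}M\ge p(x,q)+1$ for all $q$. We prove by noetherian induction on a closed set $F$ that every $M$ which is positive outside $F$ has a truncation triangle. This is trivial for $F=\emptyset$.

Let $x$ be a generic point of $F$, and put
$$C=M_x^!,\qquad n=p(x,0),\qquad b=\inf\{p(w,0)\mid w\leadsto x,\ w\ne x\}.$$
The points $w$ lie outside $F$. By 1.4.1, $H^k(C)$ is finitely generated for all $k\le b+3$.

**Step 1: truncation at $x$.** We define a map $P\to C$ of complexes of Galois modules. Take $P=0$ if $n=-\infty$, and $P=C$ if $n=+\infty$. Otherwise, let $\Sigma=\{\ell\mid p(x,\ell)=n+1\}$ and let $T\subset H^{n+1}(C)$ be the $\Sigma$-primary torsion. Define $P$ as the fibre of
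$$\tau_{\le n+1}C\to(H^{n+1}(C)/T)[-n-1].$$

The complex $P$ has finitely generated cohomology. If $R_x=\mathbb Q$, this is 1.2.1. Otherwise (P1) and (P4) give $n\le b+3$, and $n+1\le b+3$ when $\Sigma\ne\emptyset$. So $P\in\mathcal A(k(x),R)$, and $\operatorname{top}_{x,q}P\le p(x,q)$ for all $q$.

The cone $C'$ of $P\to C$ is $\ge n+1$. When $n$ is finite, $H^{n+1}(C')$ has no $\ell$-torsion for $\ell\in\Sigma$.

**Step 2: spreading out.** Extend $P\to i_x^!M$ to a map $P_V\to g^!M$. Here $g\colon V\to S$ is the inclusion of an irreducible open neighbourhood of $x$ in $F$, and $P_V\in\mathcal A(V,R)$.

By 1.3.3(1), we may assume that $\operatorname{top}_{y,q}P_V=\operatorname{top}_{x,q}P$ for $y\in V$. For almost all $\ell$, we have $\operatorname{top}_{x,\ell}P=\operatorname{top}_{x,0}P$. Apply (P2) to $q=0$ and to the finitely many other primes, and use (P1). After shrinking $V$, we get $g_!P_V\in{}^p\mathcal A^{\le0}$.

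Let $M'$ be the cone of $g_!P_V\to M$. It is positive outside $F$. Its costalk at $x$ is $C'$, so it is positive at $x$.

**Step 3: positivity near $x$.** By 1.3.3(2), for general $y\in V$ with $y\neq x$ and for all $\ell$,
$$\operatorname{dep}_{y,0}M'=+\infty,\qquad\operatorname{dep}_{y,\ell}M'=\operatorname{dep}_{x,\ell}M'+2c(x,y).$$
Put $m=\min(n,b)$, so that $p(y,\ell)\le m+3$ by (P4). If $m=-\infty$, there is nothing more to check. If $m=+\infty$, then $C'=0$ and all these depths are infinite.

Otherwise $C'\ge m+1$, and $H^{m+1}(C')$ is finitely generated. For almost all $\ell$ this group has no $\ell$-torsion, so $\operatorname{dep}_{x,\ell}M'\ge m+2$. For these primes,
$$\operatorname{dep}_{y,\ell}M'\ge m+4\ge p(y,\ell)+1.$$
For each of the finitely many remaining primes, (P3) gives $\operatorname{dep}_{y,\ell}M'\ge p(y,\ell)+1$ for general $y$.

Thus $M'$ is positive outside a proper closed subset of $F$. By induction it has a truncation triangle $M_1\to M'\to M_2$. The fibre of $M\to M_2$ is an extension of $M_1$ by $g_!P_V$, so it lies in ${}^p\mathcal A^{\le0}$. ∎

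**Proposition 2.1.3.** *Let $t$ be a tensor t-structure, and let $p$ be the supremum of the functions $\operatorname{top}(M)$ for $M\le_t0$. Then $p$ is a perversity and $t=t_p$.*

*Proof.* **Step 1: $t$ is given by $p$.** Let $M\le_t0$ and $N\ge_t1$. By continuity, any class in $H^k\operatorname{RHom}_{R_x}(M_x,N_x^!)$ comes from
$$\operatorname{Hom}(g^*M,g^!N[k])=\operatorname{Hom}(g_!g^*M,N[k])$$
for some $g\colon W\to S$ with $W$ affine and étale over $Z_x$. This group vanishes for $k\le0$, because $t$ is a tensor t-structure.

By $(**)$, we get $\operatorname{dep}(N)\ge p+1$. So the two classes of $t$ are contained in ${}^p\mathcal A^{\le0}$ and ${}^p\mathcal A^{\ge0}$. By 1.3.2, both inclusions are equalities.

The first inequality of (P1) holds for each $\operatorname{top}(M)$, hence for $p$. Condition (P2) follows from 1.3.3(1).

**Step 2: supports.** Let $j$ be an open immersion with $j^*M=0$. Then $j_!j^*\tau_{\ge0}M=j_!j^*\tau_{<0}M[1]$ is $<_t0$. Its counit map to $\tau_{\ge0}M$ therefore vanishes, so $j^*\tau_{\ge0}M=0$. In particular, if $M$ is supported on $Z_x$, the stalk and the costalk of $\tau_{\geq 0}M$ at $x$ agree.

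**Step 3: condition (P1).** Let $m\ge p(x,0)$ be an integer. Put $M=h(Z_x)[-m]$ and $N=\tau_{\ge0}M$. Since $(\tau_{<0}M)_x\otimes\mathbb Q\le m-1$, the finitely generated module $H^m(N_x)=H^m(N^!_x)$ has positive rank. So $H^m(N_x^!/\ell)\neq0$, and
$$p(x,\ell)\le\operatorname{dep}_{x,\ell}N\le m+1.$$

**Step 4: condition (P4).** Let $m\ge p(x,0)$ be an integer. By (P1), we may assume that $y\ne x$. By 1.5.4, some $N\ge_t0$ has $H^{m+2}_\ell(i_y^!N_{\mathbb Q})\ne0$. Then $H^{m+2}(N_y^!/\ell)\ne0$, so
$$p(y,\ell)\le\operatorname{dep}_{y,\ell}N\le m+3.$$

**Step 5: condition (P3).** Let $m=p(x,\ell)$. The case $m=+\infty$ is empty, and the case $m=-\infty$ follows from (P1) and (P4).

Otherwise, put $M=(h(Z_x)/\ell)[-m]$ and $N=\tau_{\ge0}M$. By Nakayama's lemma, $(\tau_{<0}M)_x\otimes\mathbb Z_{(\ell)}\le m-1$. So $H^m(M_x)=\mathbb Z/\ell$ injects into $H^m(N_x^!)$, and $\operatorname{dep}_{x,\ell}N\le m$. By 1.3.3(2), for general $y$,
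$$p(y,\ell)\le\operatorname{dep}_{y,\ell}N\le m+2c(x,y).\qquad∎$$

### 2.2. Integral lifts of the middle perversity

In this subsection $S$ has a dimension function. An *integral lift* is a t-structure on $\mathcal A(S,R)$ for which rationalization is t-exact, when $\mathcal A(S,\mathbb Q)$ carries $t_{hp}$.

**Corollary 2.2.1.** *The following are equivalent.*

1. *$\dim S[1/\ell]\le3$ for every prime $\ell\notin R^\times$.*
2. *$t_{hp}$ restricts to $\mathcal A(S,R)$.*
3. *Some tensor t-structure is an integral lift.*

*Proof.* The function $p(x,q)=-\delta(x)$ satisfies (P1)–(P3), and (P4) is condition (1). So (1) implies (2). The pointwise description shows that (2) implies (3).

Let $t_p$ be an integral lift. Right t-exactness gives $p(x,0)\le-\delta(x)$. Left t-exactness, applied to the objects $N$ of Step 3 above, gives $p(x,0)\ge-\delta(x)$. Now (P1) and (P4) imply (1). ∎

Likewise, the dual middle perversity, given by $p(x,0)=-\delta(x)$ and $p(x,\ell)=1-\delta(x)$, is a perversity in our sense exactly when these dimensions are at most $2$.

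**Proposition 2.2.2.** *Let $y$ be a closed point with separably closed residue field, such that $R_y\neq\mathbb Q$ and $\dim\mathcal O_{S,y}\ge4$. Then there is no integral lift, tensor or not.*

*Proof.* Choose $x\leadsto y$ with $c=c(x,y)\ge4$, a prime $\ell\notin R_y^\times$, and a model $E$ of the motive $\mathbb E_L$ of 1.5.1. Put $M=i_{y*}\mathbb 1[\delta(y)]$ and $N=E[\delta(x)]$.

For an integral lift, $\tau_{>0}M$ and $\tau_{<0}N$ vanish rationally, so they are killed by a non-zero integer. As $3-c<0$, the same is true of $\operatorname{Hom}(M,N[3-c])=H^3(E^!_y)$. But $V_\ell H^3(E_y^!)\ne0$ by 1.2.2(2). ∎

### 2.3. t-exactness of the realization

**Theorem 2.3.1.** *Let $p\colon S\to\mathbb Z$ be such that, for every $x$, we have $p(y)\ge p(x)$ for general $y\in Z_x$. A $p$-motivic t-structure on $\mathcal A(S,R)$ exists if and only if $p(y)\le p(x)+2$ for all $x\leadsto y$.*

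*Proof.* Suppose that one exists. Let $x\leadsto y$ with $x\ne y$, and let $\ell$ be invertible in $k(y)$. Corollary 1.5.4 applies with $m=p(x)$ and gives $p(y)\le p(x)+2$.

Conversely, the inequality implies that $(x,q)\mapsto p(x)$ is a perversity. The stalk of $\bar\rho_\ell M$ at $x$ is $M_x\otimes\mathbb Z_\ell$, which settles the condition on $t_p$-non-positive objects.

Let $N\ge0$ and $y\in S[1/\ell]$. Then $N^!_y\ge p(y)$, and the hypothesis of 1.4.1 holds with $a=p(y)-2$. So $H^{p(y)}(N_y^!)$ is finitely generated. If $\ell\notin R^\times$, the sequence $(*)$ gives $i_y^!\bar\rho_\ell N\ge p(y)$. If $\ell\in R^\times$, the same bound follows from 1.4.4 applied to $N_{\mathbb Q}$. ∎

**Proposition 2.3.2.** *Let $S$ have a dimension function and dimension at most $d$. If $N\in\mathcal A(S,\mathbb Q)$ is $\ge_{hp}0$, then $\bar\rho_\ell N$ lies in perverse degrees $\ge\min(0,2-d)$.*

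*Proof.* At a point $y\in S[1/\ell]$, we have $N_y^!\ge-\delta(y)$. Corollary 1.4.4 with $a=-\delta(y)-d$ gives $\Delta_\ell^k(i_y^!N)=0$ for $k<-\delta(y)+2-d$. ∎

## 3. Artin vanishing

In this section $S$ has a dimension function $\delta$ and dimension $d$. We use Gabber's affine Lefschetz theorem [ILO, XV.1.1.2], dualized by means of [ILO, XVII]:

*If $f$ is affine of finite type and $\ell$ is invertible, then $f_!$ is perverse left t-exact on $\mathcal D^b_c(-,\mathbb Z/\ell)$ and on $\mathcal D^b_c(-,\mathbb Q_\ell)$.*

### 3.1. Artin vanishing for $f_!$

**Theorem 3.1.1.** *Let $f\colon X\to S$ be affine of finite type, and let $N\in\mathcal A(X,R)$ be $\ge_{hp}0$.*

1. *If $X$ is nil-regular and $N$ is smooth Artin, then $\omega^0f_!N\ge_{hp}0$.*
2. *If $f$ is quasi-finite, then $f_!N\ge_{hp}\min(0,3-d)$.*

For quasi-finite $f$, we have $\omega^0f_!N=f_!N$, and $f_!$ is right t-exact by inspection of stalks. So this gives Theorem 4(1) and (2).

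*Proof.* In (1), the realizations of $N_{\mathbb Q}$ have lisse cohomology sheaves. On a component with generic point $\eta$, they lie in degrees $\ge-\delta(\eta)$. By purity they are perverse non-negative.

Lemma 3.1.2 below gives $\operatorname{dep}(f_!N)\ge-\delta$. By 1.3.2, $\operatorname{Hom}(G[k],f_!N)=0$ for $k>0$ and every generator $G$ of $t_{hp}$. This proves (1) by adjunction.

In (2), finite direct images are t-exact [Ru25, 1.2.7]. By Zariski's Main Theorem, we may therefore assume that $f$ is an affine open immersion. It does not change costalks at points of $X$.

If $y\notin X$, the scheme $X\times_S\operatorname{Spec}\mathcal O_{S,y}$ has dimension at most $d-1$. By 2.3.2, Lemma 3.1.2 applies with $r=\min(0,3-d)$. ∎

**Lemma 3.1.2.** *Keep $f$ and $N$. Let $y\in S$, let $\ell$ be invertible in $k(y)$, and let $r\le0$. Suppose that $\bar\rho_\ell N_{\mathbb Q}$ lies in perverse degrees $\ge r$ on $X\times_S\operatorname{Spec}\mathcal O_{S,y}$. Then $(f_!N)^!_y\ge r-\delta(y)$.*

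*Proof.* Localize $S$ at $y$. Gabber's theorem gives $H^k_\ell(i_y^!f_!N_{\mathbb Q})=0$ for $k<r-\delta(y)$. By 1.2.2(1), $\operatorname{dep}_{y,0}(f_!N)\ge r-\delta(y)$.

For a prime $q\notin R_y^\times$, the inequality $\operatorname{dep}(N)\ge-\delta$ says that $(N/q)[-1]$ is perverse non-negative. Gabber's theorem then gives $\operatorname{dep}_{y,q}(f_!N)\ge-\delta(y)$. ∎

### 3.2. Failure in dimension at least 4

**Theorem 3.2.1.** *Assume that $d\ge4$.*

1. *There are an affine immersion $f\colon X\to S$ and $N\ge_{hp}0$ in $\mathcal A(X,\mathbb Q)$ such that ${}^{hp}H^{3-d}(f_!N)\ne0$.*
2. *For every $R$, there are an affine immersion $f\colon X\to S$ and $N\ge_{hp}0$ in $\mathcal A(X,R)$ such that $f_!N$ is not $\ge_{hp}0$.*

*Proof.* Choose $x\leadsto y$ with $c=c(x,y)$ equal to $d$ in case (1) and to $4$ in case (2). We may replace $S$ by $Z_x$ and assume that $\delta(y)=0$.

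Fix a finite affine open cover of $S$ and an affine neighbourhood $S'$ of $y$. Choose $t\ne0$ in $\mathcal O(S')$, vanishing at $y$, such that $X=S'[1/t]$ lies in every member of the cover. Then $f\colon X\to S$ is affine, and this remains true for smaller affine $S'$.

Put $A=\mathcal O_{S,y}$ and $U=\operatorname{Spec}A[1/t]$. Take $L$ as in 3.2.2 below.

**Proof of (1).** The motive $N=f^*\mathbb E_L[c]$ is $\ge_{hp}0$, since its only non-zero costalk is at $x$, in degree $-c=-\delta(x)$. By 3.2.2, $H^{3-c}((f_!N)^!_y)\ne0$. Together with 3.1.1(2), this proves (1).

**Proof of (2).** Here $\dim U=3$, so $t_{hp}$ restricts to $\mathcal A(U,R)$ by 2.2.1. Let $N$ be the truncation $\tau_{\ge0}$ of a model of $\mathbb E_L[4]|_U$. As in 1.5.4, $\mathbb E_L[4]|_U$ is a retract of $N_{\mathbb Q}$. After shrinking $S'$, extend $N$ to $X$. By 3.2.2, $H^{-1}((f_!N)_y^!)\ne0$.

It remains to make $N$ non-negative on $X$. Let $Y$ be the closure in $S'$ of the set of $w\in X$ at which $N_w^!\ge-\delta(w)$ fails. Suppose that $y\in Y$, and let $w\leadsto y$ be a generic point of $Y$. Then $w\in U$, so the inequality holds at $w$. By 1.3.3(2), it holds at general points of $Z_w$. This contradicts the definition of $Y$. Hence $y\notin Y$, and we shrink $S'$ to avoid $Y$. ∎

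**Lemma 3.2.2.** *Let $S=Z_x$ and let $A=\mathcal O_{S,y}$ have dimension $c\ge4$. Let $t\neq0$ lie in its maximal ideal, and let $j\colon U=\operatorname{Spec}A[1/t]\to\operatorname{Spec}A$ be the inclusion. Then $H^3\big((j_!(\mathbb E_L|_U))^!_y\big)\ne0$ for some finite extension $L/k(x)$.*

*Proof.* We use rational coefficients, normalize $\delta(y)=0$, and fix a prime $\ell$ invertible in $A$. Completing $t$ to a system of parameters, we find a closed point $z$ of $U$ with $\delta(z)=1$. The Weierstrass curve
$$C\colon\ v^2+uv=u^3+t$$
has discriminant $-t(1+432t)$. It is smooth over $U$, and $C_y$ is a nodal cubic.

Lemma 1.5.3, applied to $x\leadsto z$, provides $L$ and, by adjunction, a map on $U$
$$\alpha\colon i_{z*}\bar h(C_z)[-1]\to\mathbb E_L|_U$$
such that $i_z^!\alpha$ is injective on $H^2_\ell$.

**Step 1: $i_y^!j_!\alpha$ is injective on $H^3\Gamma$.** Let $K$ be the cone of $\alpha$. By 1.4.4, $i_w^!\bar\rho_\ell\mathbb E_L\ge2$ for all $w\neq x$. The realization of $\bar h(C_z)[-1]$ is also $\ge2$. By the injectivity on $H^2_\ell$, we get
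$$i_w^!\bar\rho_\ell K\ge2\ge3-\delta(w)\qquad\text{for all }w\in U\setminus\{x\}.$$
At $x$, we have $i_x^!\bar\rho_\ell K\ge0\ge3-\delta(x)$. So $\bar\rho_\ell K$ lies in perverse degrees $\ge3$.

Gabber's theorem gives $H^2_\ell(i_y^!j_!K)=0$. Hence $i_y^!j_!\alpha$ is injective on $H^3_\ell$, and on $H^3\Gamma$ by 1.2.2(3).

**Step 2: its source has non-zero $H^3\Gamma$.** Let $\gamma$ be the inclusion of $z$ into its closure $\{z,y\}$ in $\operatorname{Spec}A$. Since $i_y^!\gamma_!=i_y^*\gamma_*[-1]$, the group in question is $H^1\Gamma(i_y^*\gamma_*\bar h(C_z))$.

Let $T$ be the normalization of this closure. The surface $C_T$ is a hypersurface in the regular scheme $\mathbb P^2_T$, and it is regular away from finitely many closed points. So it is normal. As in 1.5.3, the map
$$i_y^*\bar h(C_T)\to i_y^*\gamma_*\bar h(C_z)$$
is therefore injective on $H^1_\ell$, and hence on $H^1\Gamma$.

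By proper base change, its source is geometrically a non-empty sum of copies of $\bar h(C_{\bar y})$. A nodal cubic is a projective line with two points identified, so
$$\bar h(C_{\bar y})\simeq\mathbb 1[-1]\oplus\mathbb 1(-1)[-2].$$
Its $H^1\Gamma$ is $\mathbb Q$, which finishes the proof. ∎
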